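\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\moduli}{{\mathcal M}_{g}}
\newcommand{\omoduli}{{\Omega\mathcal M}_{g}}
\newcommand{\pomoduli}{{\PP\Omega\mathcal M}_{g}}
\newcommand{\teich}{{\mathcal T}_{g}}
\newcommand{\famcurv}{\mathscr{X}}
\newcommand{\hyp}{{\rm hyp}}
\newcommand{\dd}{{\rm d}}
\newcommand{\divisor}[1]{{\rm div}(#1)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{The Projection of the Strata of $\omoduli$ to $\moduli$\\ without Degeneration.}
\author{Claude}
\date{Autonomous unpublished manuscript}

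\begin{document}

\maketitle

\begin{abstract}
Gendron computed the dimension of the image in $\moduli$ of every connected component of every
stratum of Abelian differentials, and deduced the Kodaira dimension of some strata. We give a short
proof of his theorem which takes place in a small ball of period coordinates. It involves only smooth
curves, has no induction on the genus and does not use the classification of the components. The main
ingredient is the exactness of certain meromorphic forms $f\,\dd h$, which follows from the formula
of Stokes.
\end{abstract}

\tableofcontents

\section{Introduction.}

Let $g\geq2$, let $\moduli$ denote the moduli space of smooth complex curves of genus $g$, and let
$\omoduli$ parametrise the pairs $(X,\omega)$ formed by such a curve and a nonzero holomorphic
differential. Each partition $(k_{1},\cdots,k_{n})$ of $2g-2$ into positive integers determines a
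stratum $\omoduli(k_{1},\cdots,k_{n})$, on which
\[
\divisor{\omega}=k_{1}Z_{1}+\cdots+k_{n}Z_{n}
\]
for distinct points $Z_{i}$. A connected component $S$ of this stratum has dimension $2g-1+n$. The
forgetful map $\pi:S\to\moduli$ factors through the projectivisation $\PP S=S/\CC^{\ast}$, so that
\begin{equation}\label{equation:upper}
\dim\pi(S)\leq\min(2g-2+n,\,3g-3).
\end{equation}

\subsection{The projection of the strata.}

Two kinds of components play a special role. The {\em hyperelliptic component}
$\omoduli(g-1,g-1)^{\hyp}$ consists of the differentials on hyperelliptic curves with two zeros
exchanged by the involution. A component of $\omoduli(2,\cdots,2)$ is {\em even} if
$h^{0}(X,Z_{1}+\cdots+Z_{g-1})$ is even; this parity is locally constant by \cite{Mum}.

Our subject is the following result of Gendron \cite[Theorems~1.3 and~5.7]{Gen}. It is the theorem
through which his study of the boundary of the strata yields their Kodaira dimension.

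\begin{theorem}\label{theorem:main}
For every $g\geq2$ and every connected component $S$ of $\omoduli(k_{1},\cdots,k_{n})$, we have
\[
\dim\pi(S)=
\begin{cases}
2g-1 & \text{if } S=\omoduli(g-1,g-1)^{\hyp},\\
3g-4 & \text{if $S$ is an even component of }\omoduli(2,\cdots,2),\\
\min(2g-2+n,\,3g-3) & \text{otherwise.}
\end{cases}
\]
\end{theorem}

In \cite{Gen} the first exception is written $\omoduli(2d,2d)^{\hyp}$; it has to be read as
including the case where $g-1$ is odd. As in that paper, the theorem has the following consequence
(see Section~\ref{section:kodaira}).

\begin{cor}\label{cor:generalType}
If $g\geq22$, then every component of $\pomoduli(k_{1},\cdots,k_{g-1})$ which is not an even
component of $\pomoduli(2,\cdots,2)$ is of general type.
\end{cor}

\subsection{Earlier work.}

The proof in \cite{Gen} builds limit differentials on reducible curves, mostly chains of elliptic
curves, and smooths them by plumbing. It goes through the list of components of Kontsevich and Zorich
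\cite{KZ}, follows the parity by means of stable spin curves, and uses the theta-null divisor of
\cite{Tei88}.

Bud \cite{Bud} proved the analogous theorems for meromorphic and quadratic differentials. He first
reduces the problem to the generic value of $h^{0}(X,Z_{1}+\cdots+Z_{n})$. He then finds this value
by induction on the genus, using the boundary of the strata and the list of their components. In the
holomorphic case one can also approach this number by merging the zeros \cite[Corollary~4]{KZ} and
quoting the generic gap sequences in $\omoduli(2g-2)$. This only moves the degeneration, since Bullock
\cite{Bul} obtained these sequences from limit linear series, stable spin curves and \cite{KZ}.

We keep the easy reduction to $h^{0}(X,Z_{1}+\cdots+Z_{n})$, which we prove again in
Lemma~\ref{lemma:fibres}, and use none of the other results. Apart from the textbook theory of curves
\cite{ACGH}, we need period coordinates and the theorem of Grauert. The two exceptions come out of the
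argument, and so does the theorem of Bullock (see Remark~\ref{rem:bullock}). The descriptions of
boundary points given in \cite{Gen} are neither used nor proved here.

\subsection{The method.}

Write $\divisor{\omega}=A+B$ with $A$ and $B$ effective, at a generic point of $S$. Let $f$ and $h$
be functions with poles bounded by $A$ and $B$. We show that $f\,\dd h$ is exact (see
Lemma~\ref{lemma:exact}). The variation of its primitive then shows that the plane curve parametrised
by $(f,h)$ depends on at most $g$ parameters. As $X$ depends on at least $2g-1$ parameters, this plane
curve is not birational to $X$ (see Lemma~\ref{lemma:plane}). For $h$ of minimal degree, it follows
that every $f$ is a rational function of $h$, and a comparison of degrees concludes (see
Proposition~\ref{prop:special}).

Several ideas in this scheme have a history. To exclude birational models by a deformation argument,
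and multiple covers by counting branch points, is the strategy of Arbarello and Cornalba \cite{AC} and
of Teixidor i Bigas \cite{Tei87}. Tangent vectors to a stratum are represented by closed forms
vanishing near the zeros in \cite{KW} and in \cite[Section~3]{Yan}, where they are paired with other
meromorphic forms. Finally, a plane curve on which $f\,\dd h=\dd u$ lifts to a Legendrian curve, and
the use of the contact form $\dd u-f\,\dd h$ to measure Legendrian deformations is classical (see
\cite{Mer}). What we have not found in the literature are Lemmas~\ref{lemma:exact}
and~\ref{lemma:plane} and their application to Theorem~\ref{theorem:main}.


\section{Functions with Poles at the Zeros of a Differential.}\label{section:functions}

In this section we fix a generic chart of a component $S$ and bound the fibres of $\pi$. We then
prove the two lemmas on which the paper rests. We set
\[
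r:=\dim\pi(S).
\]

\paragraph{Background and notation.}

Let $\teich$ be the Teichm\"uller space. An orbifold chart of $S$ is a locally closed submanifold $U$
of the Hodge bundle over $\teich$, and we still write $\pi:U\to\teich$ for the projection. We take for
$U$ a small ball with coordinates $s=(s_{j})$. It carries a holomorphic family of curves
$\famcurv\to U$ with fibres $X_{s}$, differentials $\omega_{s}$, and sections $Z_{1},\cdots,Z_{n}$
given by the zeros. We use two standard facts.
\begin{itemize}
\item[i)] {\em Period coordinates} \cite{Vee}. The map sending $s$ to the class of $\omega_{s}$ in
$H^{1}(X_{s},\{Z_{1},\cdots,Z_{n}\};\CC)\cong\CC^{2g-1+n}$ is a local biholomorphism.
\item[ii)] {\em The theorem of Grauert} \cite[Chapter~10]{GR}. For a line bundle $\mathscr{L}$ on
$\famcurv$, the number $h^{0}(X_{s},\mathscr{L})$ is constant on a dense open subset of $U$. Over
this subset the spaces $H^{0}(X_{s},\mathscr{L})$ form a holomorphic vector bundle, whose sections are
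the sections of $\mathscr{L}$.
\end{itemize}

\begin{defn}
A {\em part} is a divisor $A=\sum a_{i}Z_{i}$ with $0\leq a_{i}\leq k_{i}$. Its {\em complement} is
the part $A^{c}:=\sum(k_{i}-a_{i})Z_{i}$. We denote by $L_{s}(A)$ the space of meromorphic functions
on $X_{s}$ with poles bounded by $A$, and by $L_{U}(A)$ the corresponding space on $\famcurv$. The
restriction of $f\in L_{U}(A)$ to $X_{s}$ is written $f_{s}$.
\end{defn}

Since $S$ is an irreducible algebraic variety, the generic rank of $\dd\pi$ is $r$. Moreover there
are only finitely many parts. Hence, replacing $U$ by a smaller ball, we assume from now on that
\begin{itemize}
\item the rank of $\dd\pi$ is $r$ everywhere on $U$;
\item for each part $A$, the spaces $L_{s}(A)$ form a trivial bundle, whose rank we call $\ell(A)$;
\item the family $\famcurv\to U$ has a holomorphic section $\sigma$ disjoint from the $Z_{i}$.
\end{itemize}
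The Riemann-Roch formula reads
\begin{equation}\label{equation:RR}
\ell(A)-\ell(A^{c})=\deg A-g+1.
\end{equation}
Near $Z_{i}$, let $z_{i}$ be a $(k_{i}+1)$-th root of $(k_{i}+1)\int_{Z_{i}}\omega_{s}$. Then
$(s,z_{i})$ are holomorphic coordinates on $\famcurv$ in which
\begin{equation}\label{equation:normal}
Z_{i}=\{z_{i}=0\}\quad\text{and}\quad\omega_{s}=z_{i}^{k_{i}}\dd z_{i}.
\end{equation}
Observe that differentiating with respect to $s$ at fixed $z_{i}$ does not increase the order of a
pole along $Z_{i}$.

\paragraph{The fibres of the forgetful map.}

Let $D:=Z_{1}+\cdots+Z_{n}$. The next lemma is the easy half of the known description of
$\ker\dd\pi$ (see \cite[Section~1]{Bud} or \cite[Lemma~2.2]{Yan}).

\begin{lemma}\label{lemma:fibres}
We have
\begin{equation}\label{equation:lower}
r\ \geq\ 2g-1+n-\ell(D)\ =\ 3g-2-\ell(D^{c}).
\end{equation}
In particular $r\geq2g-1$.
\end{lemma}

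\begin{proof}
A fibre of $\pi:U\to\teich$ is a submanifold of dimension $2g-1+n-r$ of some $H^{0}(X,K_{X})$. Along
a path $\omega_{t}$ in this fibre, we have $\omega_{t}=(z-c(t))^{k_{i}}\varphi(t,z)\,\dd z$ in a fixed
coordinate $z$ of $X$ near $Z_{i}$. So the velocity $\dot\omega$ vanishes to order at least $k_{i}-1$
at $Z_{i}$, which means that the poles of $\dot\omega/\omega$ are bounded by $D$. This gives the
inequality, and the equality is \eqref{equation:RR}. Finally $\ell(D)\leq n$, because $\ell(Z_{1})=1$
in positive genus.
\end{proof}

\paragraph{Exactness.}

In the next two lemmas, $A=\sum a_{i}Z_{i}$ and $B=\sum b_{i}Z_{i}$ are complementary parts, so that
$a_{i}+b_{i}=k_{i}$.

\begin{lemma}\label{lemma:exact}
Let $f\in L_{U}(A)$ and $h\in L_{U}(B)$. For every $s\in U$, the form $f_{s}\,\dd h_{s}$ is exact on
$X_{s}\setminus D$.
\end{lemma}

\begin{proof}
Put $X:=X_{s}$ and take a real path in $U$, with parameter $t$, passing through $s$ at $t=0$. By a
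partition of unity, lift $\partial_{t}$ to a smooth vector field on the family over this path which
annihilates $z_{i}$ near each $Z_{i}$. Its flow identifies the nearby fibres with the smooth surface
$X$ and preserves $z_{i}$ near $Z_{i}$. We obtain closed forms $\omega_{t}$ and functions $h_{t}$ on
$X$. In this proof $f$, $h$ and $\omega$ stand for the values at $t=0$, and a dot for the derivative
at $t=0$.

On $X\setminus D$ we have $\dd h_{t}\wedge\omega_{t}=0$, since both forms are holomorphic for the same
complex structure. Differentiating gives $\dd\dot h\wedge\omega+\dd h\wedge\dot\omega=0$. We multiply
by $f$ and use that $f\omega$ is closed to get
\begin{equation}\label{equation:stokes}
f\,\dd h\wedge\dot\omega=-\dd\bigl(\dot h\,f\omega\bigr).
\end{equation}
By \eqref{equation:normal}, the form $\dot\omega$ vanishes near each $Z_{i}$. Moreover $\dot h$ is
meromorphic near $Z_{i}$, with a pole of order at most $b_{i}$. As $a_{i}+b_{i}=k_{i}$, the form
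$\dot h\,f\omega$ is smooth on all of $X$, and the formula of Stokes yields
\[
\int_{X\setminus D}f\,\dd h\wedge\dot\omega=0.
\]
The class of $\dot\omega$ in $H^{1}_{c}(X\setminus D;\CC)=H^{1}(X,D;\CC)$ is the velocity of the path
in period coordinates, so it is arbitrary. By Poincar\'e duality, the class of $f\,\dd h$ in
$H^{1}(X\setminus D;\CC)$ is zero.
\end{proof}

\paragraph{Plane models.}

We now differentiate the primitive of $f\,\dd h$.

\begin{lemma}\label{lemma:plane}
Let $f\in L_{U}(A)$ and $h\in L_{U}(B)$, and suppose that no $h_{s}$ is constant. For $s$ in a dense
open subset of $U$, the field $\CC(f_{s},h_{s})$ is strictly contained in the function field of
$X_{s}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:exact}, the formula $u(x):=\int_{\sigma(s)}^{x}f_{s}\,\dd h_{s}$ for $x\in X_{s}$
defines a holomorphic function on $\famcurv\setminus D$. The integrand has a pole of order at most
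$k_{i}+1$ at $Z_{i}$, so $u$ has a pole of order at most $k_{i}$ along $Z_{i}$. The holomorphic form
$\dd u-f\,\dd h$ on the total space $\famcurv\setminus D$ restricts to zero on the fibres. Therefore
\begin{equation}\label{equation:contact}
\dd u-f\,\dd h=\sum_{j}\psi_{j}\,\dd s_{j}
\end{equation}
for some holomorphic functions $\psi_{j}$ on $\famcurv\setminus D$. In the coordinates $(s,z_{i})$ we
have $\psi_{j}=\partial u/\partial s_{j}-f\,\partial h/\partial s_{j}$, which has a pole of order at
most $k_{i}$. So $\partial/\partial s_{j}\mapsto\psi_{j}|_{X_{s}}$ defines a morphism of holomorphic
vector bundles
\[
\Psi_{s}:T_{s}U\to L_{s}(A+B)\cong H^{0}(X_{s},K_{X_{s}}),
\]
and its rank is at most $g$.

Let $s$ lie in the dense open set where this rank is maximal. There $\ker\Psi$ is a subbundle of $TU$.
By Lemma~\ref{lemma:fibres} the rank of $\dd\pi$ is at least $2g-1>g$, so there is a vector
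$v\in\ker\Psi_{s}$ with $\dd\pi(v)\neq0$. Extend $v$ to a local holomorphic section of $\ker\Psi$, and
let $\Delta$ be a small integral disc of this vector field through $s$, with coordinate $t$. The map
$\pi$ is not constant on $\Delta$.

On the surface $\famcurv|_{\Delta}$, the right hand side of \eqref{equation:contact} vanishes. Thus
$\dd u=f\,\dd h$, and so $\dd f\wedge\dd h=0$ on this surface. Near a general point of $X_{s}$ the pair
$(t,h)$ is a system of coordinates, and the last equation says that $f$ depends only on $h$. Hence the
irreducible polynomial relation $P(f_{s},h_{s})=0$ implies that $P(f,h)=0$ near this point, and then on
all of $\famcurv|_{\Delta}$. It follows that every $X_{t}$ with $t\in\Delta$ maps onto the same curve,
namely the smooth curve $Y$ with function field $\CC(f_{s},h_{s})$.

Suppose that $Y=X_{s}$. Since $g\geq2$, the Riemann-Hurwitz formula shows that all the maps
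$X_{t}\to Y$ are isomorphisms. Then $\pi(\Delta)$ is a countable subset of $\teich$, so $\pi$ is
constant on $\Delta$. This is a contradiction.
\end{proof}


\section{Dimension of the Projection of the Strata.}\label{section:projection}

In this section we determine which parts of degree at most $g-1$ move in a linear system (see
Proposition~\ref{prop:special}). Theorem~\ref{theorem:main} follows by applying the result to $D$ or
to $D^{c}$.

\paragraph{Covers of curves of positive genus.}

We first recall a classical count of parameters.

\begin{lemma}\label{lemma:covers}
Every nonempty open subset of $U$ contains a point $s$ such that $X_{s}$ has no map of degree at least
two onto a curve of positive genus.
\end{lemma}

\begin{proof}
Let a curve of genus $g$ cover a curve of genus $\gamma\geq1$ with degree $e\geq2$ and $b$ branch
points. The Riemann-Hurwitz formula gives $b\leq2g-2-e(2\gamma-2)\leq2g+2-4\gamma$, and $b\geq1$ if
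$\gamma=1$. A $b$-pointed curve has finitely many covers of degree $e$ branched at the marked points.
So these covers depend on $3\gamma-3+b\leq2g-2$ parameters, and the curves to be avoided lie in
countably many subvarieties of $\moduli$ of dimension at most $2g-2$. As $r\geq2g-1$, the preimage of
each of them is nowhere dense in $U$, and the theorem of Baire concludes.
\end{proof}

\paragraph{The parts which move.}

\begin{prop}\label{prop:special}
Let $B$ be a part such that $\deg B\leq g-1$ and $\ell(B)\geq2$. Then one of the following holds.
\begin{itemize}
\item[i)] All the curves $X_{s}$ are hyperelliptic.
\item[ii)] We have $\deg B=g-1$ and $\ell(B)=2$, and on some $X_{s}$ the divisors $B$ and $B^{c}$ are
fibres of the same map to $\PP^{1}$.
\end{itemize}
\end{prop}

\begin{proof}
We may suppose that $B$ is minimal among the parts with $\ell(B)\geq2$. Indeed, if a part $B'\leq B$
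satisfies ii), then $B'=B$ for reasons of degree. Put $d:=\deg B$ and $A:=B^{c}$, so that
$2\leq d\leq g-1$.

By minimality $\ell(B)=2$. After shrinking $U$, choose $h\in L_{U}(B)$ such that $(1,h_{s})$ is a
basis of $L_{s}(B)$ for all $s$. By minimality again, the polar divisor of $h_{s}$ is exactly $B$, so
$h_{s}$ has degree $d$. Equation~\eqref{equation:RR} gives $\ell(A)=g-d+1$. Let
$f_{0},\cdots,f_{g-d}\in L_{U}(A)$ restrict to a basis of every $L_{s}(A)$. Choose a point $s$ which
satisfies the conclusion of Lemma~\ref{lemma:plane} for all the pairs $(f_{j},h)$ and the conclusion
of Lemma~\ref{lemma:covers}. From now on, all the functions are restricted to $X:=X_{s}$.

We claim that each $f_{j}$ is a rational function of $h$. Let $Y$ be the smooth curve with function
field $\CC(f_{j},h)$. The map $X\to Y$ has degree at least two, so $Y$ is a projective line. Choose a
coordinate $x$ on $Y$ whose pole is one of the poles of $h$ on $Y$. Then the poles of $x$ on $X$ are
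bounded by $B$, so $x$ is a linear combination of $1$ and $h$. Hence $f_{j}\in\CC(x)=\CC(h)$, as
claimed.

Let $G$ be the largest effective divisor on $\PP^{1}$ such that $h^{\ast}G\leq A$. By the claim,
$L_{s}(A)$ is the pull back of the space of rational functions with poles bounded by $G$. Therefore
$\deg G=g-d$, and
\[
0\ \leq\ \deg(A-h^{\ast}G)\ =\ 2g-2-d-d(g-d)\ =\ -(d-2)(g-1-d).
\]
As $2\leq d\leq g-1$, this forces $A=h^{\ast}G$ and $d\in\{2,g-1\}$. If $d=2$, the equality
$\ell(B)=2$ gives i). If $d=g-1$, then $G$ is a point and we obtain ii).
\end{proof}

\paragraph{The dimension of $\pi(S)$.}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Suppose that the inequality~\eqref{equation:upper} is strict. By \eqref{equation:lower}, we have both
$\ell(D)\geq2$ and $\ell(D^{c})\geq2$. One of the parts $D$ and $D^{c}$ has degree at most $g-1$, and
we apply Proposition~\ref{prop:special} to it.

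In case i), we have $r\leq2g-1$, the dimension of the hyperelliptic locus. Lemma~\ref{lemma:fibres}
then gives $r=2g-1$ and $\ell(D)\geq n$. The divisor $D$ is special, so $n-1\leq n/2$ by the theorem of
Clifford. Together with $\ell(D)\geq2$, this shows that $n=2$ and that the hyperelliptic involution
exchanges $Z_{1}$ and $Z_{2}$. Since the involution sends $\omega$ to $-\omega$, we have
$k_{1}=k_{2}$. Thus $S=\omoduli(g-1,g-1)^{\hyp}$.

In case ii), the divisors $D=\sum Z_{i}$ and $D^{c}=\sum(k_{i}-1)Z_{i}$ are two fibres of the same
map. They have a common point, so they are equal. Thus all the $k_{i}$ are equal to $2$, and $S$ is
even because $\ell(D)=2$. By \eqref{equation:lower} we have $r\geq3g-4$, and so $r=3g-4$.

This proves the third line of the theorem. The first line is clear, since the image of
$\omoduli(g-1,g-1)^{\hyp}$ is the hyperelliptic locus. Finally, let $S$ be an even component of
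$\omoduli(2,\cdots,2)$. Then $\ell(D)\geq2$, and the canonical divisors $2D'$, for $D'\in|D|$ close to
$D$, show that the fibres of $\PP S\to\moduli$ have positive dimension. So \eqref{equation:upper} is
strict and we are in one of the two cases above. In case ii) we have found $r=3g-4$. In case i) we have
$g-1=n=2$, and again $r=2g-1=3g-4$.
\end{proof}

\begin{rem}\label{rem:bullock}
Let $S$ be a non hyperelliptic component of $\omoduli(2g-2)$, with zero $Z$.
Proposition~\ref{prop:special} gives $\ell((g-2)Z)=1$ and $\ell((g-1)Z)\leq2$. By
\eqref{equation:RR}, the generic gap sequence at $Z$ is therefore $1,\cdots,g-1,2g-1$ if
$\ell((g-1)Z)$ is odd, and $1,\cdots,g-2,g,2g-1$ if it is even. These are the two nontrivial cases of
\cite[Theorem~2.1]{Bul}.
\end{rem}


\section{Application to the Kodaira Dimension.}\label{section:kodaira}

For completeness, we derive the two statements \cite[Theorems~1.4 and~1.5]{Gen} on the Kodaira
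dimension $\kappa$. The arguments of this section are essentially those of \cite{Gen}.

\paragraph{Strata with $g-1$ zeros.}

We quote two results. First, $\moduli$ is of general type for $g\geq24$ by \cite{HM,EH} and for
$g=22,23$ by \cite{FJP}. Second, if $V\to W$ is a dominant map between varieties of the same
dimension, then $\kappa(V)\geq\kappa(W)$ \cite[Theorem~6.10]{Uen}.

\begin{proof}[Proof of Corollary~\ref{cor:generalType}]
Such a component $\PP S$ has dimension $3g-3$, and it dominates $\moduli$ by
Theorem~\ref{theorem:main}. Hence $\kappa(\PP S)\geq\kappa(\moduli)=3g-3$.
\end{proof}

\paragraph{Strata with many simple zeros.}

The last statement does not depend on Theorem~\ref{theorem:main}.

\begin{prop}
If the sum of the orders $k_{i}\geq2$ is at most $g-2$, then $\pomoduli(k_{1},\cdots,k_{n})$ has
Kodaira dimension $-\infty$.
\end{prop}

\begin{proof}
Let $(X,\omega)$ be in the stratum and let $M$ be the sum of the $k_{i}Z_{i}$ with $k_{i}\geq2$. The
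space $H^{0}(X,K_{X}-M)$ has dimension at least $g-\deg M\geq2$. Its elements which vanish to order
exactly $k_{i}$ at each point $Z_{i}$ of $M$, and have only simple zeros elsewhere, form a Zariski
open set containing $\omega$. As $X$ has finitely many automorphisms, a line through $[\omega]$ gives
a nonconstant rational curve through $(X,[\omega])$ in the projectivised stratum. So every component
is uniruled and has no pluricanonical form.
\end{proof}


\addcontentsline{toc}{section}{References.}
\end{document}
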